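\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Fone}{\mathcal F^{\mathrm{1D}}}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of stripe formation for isotropic isoperimetric problems with competing nonlocal interactions}
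\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daneri and Runa proved that, near the critical regime, the periodic minimizers of the perimeter minus an isotropic nonlocal perimeter with decay exponent $p\geq d+3$ are stripes of equal width. We give a short, self-contained proof of this theorem, for all the dimensions, exponents, periods and kernels that they consider.

Both main steps concern the defect in the translation inequality for $BV$ functions. Rigidity in the critical limit is read off from the Fourier coefficients of the measure $\nu\otimes\nu\,|D\chi_E|$. Stability of stripes follows by comparing the translations by $\zeta$ and by $2\zeta$. No regularity theory is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d\geq1$ and $J,L>0$. We study the minimizers, among $[0,L)^d$-periodic sets $E\subset\R^d$, of
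\begin{equation}\label{eq:FJ}
\tilde\F_{J}(E)=\frac1{L^d}\Biggl[J\per(E;[0,L)^d)-\int_{[0,L)^d}\int_{\R^d}|\chi_E(x+\zeta)-\chi_E(x)|\,K(\zeta)\dd\zeta\dd x\Biggr],
\end{equation}
where $K$ is a positive, radial and integrable kernel which decays like $|\zeta|^{-p}$, $p>d+1$. The first term penalizes interfaces and the second rewards them. Such a competition is a standard model for modulated phases \cite{SA}. The two terms balance at $J_c=\int|\zeta_1|K(\zeta)\dd\zeta$. For $J$ slightly below $J_c$ one expects periodic stripes, although neither term prefers a direction.

In dimension one, periodicity for energies of this type has been obtained by convexity \cite{Mu} and by reflection positivity \cite{GLL06,GLL09}. In higher dimension, stripes near the critical constant were first found in models with a discrete symmetry group: by Giuliani and Seiringer on a lattice \cite{GS}, and by Goldman and Runa \cite{GR} and Daneri and Runa \cite{DR19} in the continuum. The isotropic functional \eqref{eq:FJ} with $p\geq d+3$ was treated by Daneri and Runa in \cite{DR24}. More recently, Reggiani \cite{Re1,Re2} proved that stripes minimize the isotropic Ohta--Kawasaki and Yukawa energies, also far from the critical regime. His results concern the Coulomb and Yukawa kernels, on tori which are compatible with the optimal width. They do not include the theorem of \cite{DR24}, of which we know no other proof.

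We use the rescaled form of \eqref{eq:FJ} introduced in \cite{DR24}. There is a parameter $\tau\in(0,1)$, of the order of $J_c-J$, and the optimal width is of order one. Throughout the paper $\eps=\tau^{1/(p-d-1)}$. The functional is
\begin{equation}\label{eq:F}
\F_{\tau}(E)=\frac1{L^d}\Biggl[J_\tau\per(E;[0,L)^d)-\int_{[0,L)^d}\int_{\R^d}|\chi_E(x+\zeta)-\chi_E(x)|\,K_\tau(\zeta)\dd\zeta\dd x\Biggr],
\end{equation}
where $J_\tau=\int_{\{|\zeta|<1\}}|\zeta_1|K_\tau(\zeta)\dd\zeta$. The kernel is either the model kernel
\begin{equation}\label{eq:model}
K_\tau(\zeta)=\max\{\eps,|\zeta|\}^{-p}
\end{equation}
or any other family with the properties (K1) and (K2) of Section~\ref{sec:prel}. All kernels admitted in \cite{DR24} have these properties. We prove the following theorem, which is \cite[Theorem 1.1]{DR24}.

\begin{theorem}\label{thm:main}
Let $d\geq1$, $p\geq d+3$ and $L>0$. There is $\hat\tau>0$ such that, for $0<\tau<\hat\tau$, every $[0,L)^d$-periodic minimizer of $\F_\tau$ coincides up to a null set with
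\begin{equation}\label{eq:Sk}
S_{k,\varphi}=\Bigl\{x\in\R^d:\ \sin\Bigl(\frac{2\pi}{L}\,k\cdot x+\varphi\Bigr)>0\Bigr\}
\end{equation}
for some $k\in\Z^d$ and $\varphi\in\R$. If $L\geq2$, then $k\neq0$.
\end{theorem}

For $k\neq0$, a rigid motion maps $S_{k,\varphi}$ onto $\bigcup_{j\in\Z}(2jh,(2j+1)h)\times\R^{d-1}$, where $2|k|h=L$. In \cite{DR24} this relation is printed as $2kh=L$ with $k\in\N$, which is the case of stripes parallel to a face of the cube. It has to be understood as in \eqref{eq:Sk}: for some $L$ the minimizers are oblique stripes with $|k|\notin\N$, and for small $L$ they are $\emptyset$ and $\R^d$. See Remark~\ref{rmk:k}, where we find the optimal $k$ for the model kernel. Oblique stripes occur in \cite{Re1} for the same reason.

Along the way we recover the periodic case of \cite[Theorem 1.2]{DR24}. Its version on general domains is not needed here, and we do not discuss it.

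\begin{theorem}\label{thm:compact}
Let $d\geq1$, $p\geq d+3$ and $L>0$. If $\tau_n\to0$ and $E_n$ are $[0,L)^d$-periodic sets with $\sup_n\F_{\tau_n}(E_n)<+\infty$, then a subsequence of $E_n$ converges in $L^1([0,L)^d)$ to a union of stripes.
\end{theorem}

We keep the general scheme of \cite{DR19,DR24}, namely rigidity as $\tau\to0$ followed by stability of stripes, and we replace the proofs of both steps.

In \cite{DR24}, rigidity rests on a regularity theory for sets of finite energy (density bounds, decay of the excess, Lipschitz approximation), on a theorem of Bourgain, Brezis and Mironescu, and on a reduction to two dimensional slices. Here one mollification shows that the measure $\nu\otimes\nu\,|D\chi_E|$ is curl-free, where $\nu$ is the normal. As a consequence, the differences $x-y$ of boundary points with non-parallel normals are uniformly distributed on the torus. The energy allows too few such pairs with $x-y$ small, so there are none.

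In \cite{DR24}, stability requires a bound on the excess of the perimeter and a replacement argument on almost every line. Here we only bound the displacement of the interfaces. This can be done by expanding a quadratic functional of $\chi_E$, and the boundary of $E$ plays no role.

Some ingredients are borrowed. Autocorrelation functions were used for related energies by Kn\"upfer and Shi \cite{KS}. The translation defect is central in \cite{Re1}, where it is shown that sets whose defect vanishes near the origin are striped. Formula \eqref{eq:radial} is a differential form of a representation due to Muratov and Simon \cite{MS} and Cesaroni and Novaga \cite{CN}. Further sources are indicated where they are used.

\subsection{Plan of the paper}
Section~\ref{sec:prel} fixes the notation and the hypotheses on the kernel. In Section~\ref{sec:defect} we express $\F_\tau$ through the translation defect. Section~\ref{sec:1D} solves the one dimensional problem for the model kernel. Section~\ref{sec:rigidity} proves the rigidity result and Theorem~\ref{thm:compact}. Section~\ref{sec:main} proves the stability of stripes and Theorem~\ref{thm:main}.

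\section{Notation and preliminaries}\label{sec:prel}

We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, and $\omega_m$ for the volume of the unit ball of $\R^m$. The notation $X\lesssim Y$ means $X\leq CY$ with $C$ depending only on $d$.

Let $\T=\R^d/L\Z^d$. A \emph{periodic set} is an $L\Z^d$-periodic Borel set of locally finite perimeter. We regard it also as a subset of $\T$, and $|E|$ is its measure in $\T$. We write
\[
D\chi_E=\nu\mu,\qquad\mu=|D\chi_E|,\qquad|\nu|=1,
\]
so that $\nu$ is the inner normal and $\per(E):=\per(E;[0,L)^d)=\mu(\T)$. By periodicity, $\int_\T\nu\dd\mu=0$. From the theory of $BV$ functions \cite[Chapter 3]{AFP} we use the lower semicontinuity of the total variation, and the fact that periodic sets with bounded perimeters are precompact in $L^1(\T)$. Since $J_\tau>0$ and $K_\tau$ is integrable, these two facts give the existence of minimizers of $\F_\tau$.

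A periodic set is a \emph{union of stripes} with direction $\theta\in\mathbb S^{d-1}$ if, up to a null set, it has the form
\[
S=\{x:\ x\cdot\theta\in\widehat S\},\qquad\widehat S\subset\R.
\]
The trivial sets $\emptyset$ and $\R^d$ are included, with $\theta=e_1$. The profile $\widehat S$ is invariant under the group $\{\theta\cdot n:n\in L\Z^d\}$, which therefore cannot be dense if $S$ is nontrivial. So in all cases this group is $\ell\Z$ for some $\ell>0$, and
\begin{equation}\label{eq:rational}
L\theta/\ell\in\Z^d.
\end{equation}
Thus $\Sigma=\theta^\perp/(\theta^\perp\cap L\Z^d)$ is a compact torus of dimension $d-1$. We use the coordinates $(t,y)\mapsto t\theta+y$. For each $t_0$ they give a measure preserving bijection of $[t_0,t_0+\ell)\times\Sigma$ onto $\T$.

An $\ell$-periodic profile has an even number $N\geq0$ of jumps $t_1<\dots<t_N$ in a period. Its \emph{widths} are $h_j=t_{j+1}-t_j$, where $t_{N+1}=t_1+\ell$. For a radial kernel one has $\F_\tau(S)=\Fone_\tau(\widehat S)$, where
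\begin{equation}\label{eq:F1D}
\Fone_\tau(\widehat S)=\frac1\ell\Biggl[J_\tau N-\int_0^\ell\int_{\R^d}|\chi_{\widehat S}(t+\zeta_1)-\chi_{\widehat S}(t)|\,K_\tau(\zeta)\dd\zeta\dd t\Biggr].
\end{equation}

We always assume that $p\geq d+3$. The hypotheses on the kernels are the following.
\begin{itemize}
\item[(K1)] $K_\tau$ is radial, and $C_0^{-1}(|\zeta|+\eps)^{-p}\leq K_\tau(\zeta)\leq C_0(|\zeta|+\eps)^{-p}$ with $C_0$ independent of $\tau$.
\item[(K2)] For each $\ell>0$, if $\tau$ is small enough, then every nontrivial minimizer of $\Fone_\tau$ among $\ell$-periodic profiles has all its widths equal.
\end{itemize}
Both are among the standing assumptions of \cite[Section 2]{DR24}. The monotone convergence of $K_\tau$, also assumed there, is not needed. The model kernel clearly satisfies (K1), and we prove in Section~\ref{sec:1D} that it satisfies (K2). We use (K2) only at the very end, when minimizers are already known to be unions of stripes.

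\section{A formulation through the translation defect}\label{sec:defect}

For a periodic set $E$ and $\zeta\in\R^d$, let
\begin{align}
g_E(\zeta)&=\int_\T|\chi_E(x+\zeta)-\chi_E(x)|\dd x=2|E|-2\int_\T\chi_E(x)\chi_E(x+\zeta)\dd x,\label{eq:g}\\
\D_E(\zeta)&=\int_\T|\zeta\cdot\nu|\dd\mu-g_E(\zeta).\label{eq:D}
\end{align}
We call $\D_E$ the \emph{translation defect}. Let $H_x=\{y:(y-x)\cdot\nu(x)>0\}$ be the tangent halfspace at $x$.

\begin{proposition}\label{prop:defect}
The function $\D_E$ is nonnegative and Lipschitz. For fixed $\zeta$, the map $E\mapsto\D_E(\zeta)$ is lower semicontinuous in $L^1(\T)$. Moreover,
\begin{equation}\label{eq:energy}
L^d\F_\tau(E)=\int_{B_1}\D_EK_\tau\dd\zeta-\int_{\R^d\setminus B_1}g_EK_\tau\dd\zeta,
\end{equation}
and for a.e.\ $\zeta\in\R^d$
\begin{equation}\label{eq:radial}
\zeta\cdot\nabla\D_E(\zeta)=2\int_\T|\zeta\cdot\nu(x)|\,\chi_{E\Delta H_x}(x+\zeta)\dd\mu(x).
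\end{equation}
\end{proposition}

\begin{proof}
For smooth periodic $u$ one has $\int_\T|u(x+\zeta)-u(x)|\dd x\leq\int_\T|\zeta\cdot\nabla u|\dd x$. Applying this to mollifications of $\chi_E$ gives $\D_E\geq0$. In particular
\begin{equation}\label{eq:lip}
|g_E(\zeta)-g_E(\zeta')|\leq g_E(\zeta-\zeta')\leq\per(E)\,|\zeta-\zeta'|,
\end{equation}
so $\D_E$ is Lipschitz. The first term of \eqref{eq:D} is the total variation of $\zeta\cdot D\chi_E$, which is lower semicontinuous, while $g_E(\zeta)$ is continuous in $E$.

Since $K_\tau$ is radial, $\int_{B_1}|\zeta\cdot\nu|K_\tau\dd\zeta=J_\tau$ for every unit vector $\nu$. Hence $J_\tau\per(E)=\int_{B_1}(\D_E+g_E)K_\tau\dd\zeta$, which is \eqref{eq:energy}.

Finally, we differentiate the convolution in \eqref{eq:g} and use $\int_\T\nu\dd\mu=0$. For a.e.\ $\zeta$,
\[
\nabla g_E(\zeta)=2\int_\T\chi_E(x+\zeta)\nu(x)\dd\mu(x)=\int_\T\bigl(2\chi_E(x+\zeta)-1\bigr)\nu(x)\dd\mu(x).
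\]
The first term of \eqref{eq:D} is $1$-homogeneous in $\zeta$, and so
\[
\zeta\cdot\nabla\D_E(\zeta)=\int_\T\Bigl[|\zeta\cdot\nu(x)|-\bigl(2\chi_E(x+\zeta)-1\bigr)\,\zeta\cdot\nu(x)\Bigr]\dd\mu(x).
\]
The bracket equals $2|\zeta\cdot\nu(x)|$ if $x+\zeta\in E\Delta H_x$, and it vanishes otherwise.
\end{proof}

We use the same notation for an $\ell$-periodic profile, with $\R/\ell\Z$ in place of $\T$. Thus $\D_{\widehat S}(t)=N|t|-g_{\widehat S}(t)$, and $\D_S(\zeta)=|\Sigma|\,\D_{\widehat S}(\zeta\cdot\theta)$ for a union of stripes. The interval $(t_j,t_{j+1})$ contributes at most $\min\{|t|,h_j\}$ to $g_{\widehat S}(t)$, and it contributes exactly $|t|$ if no width is smaller than $|t|$. Therefore
\begin{equation}\label{eq:Dstripes}
\D_{\widehat S}(t)\geq\sum_{j=1}^N(|t|-h_j)_+,\qquad\text{and}\qquad\D_{\widehat S}(t)=0\quad\text{if }|t|\leq\min_jh_j.
\end{equation}

\section{One dimensional estimates}\label{sec:1D}

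In this section only, $K_\tau$ is the model kernel \eqref{eq:model}, and we set $\beta=p-d-1$. The results are essentially known, and we prove them to keep the paper self-contained. Part (i) below follows \cite{GR,DR19}. Part (ii) is the chessboard estimate of Giuliani, Lebowitz and Lieb \cite{GLL06,GLL09}. We decompose the kernel into exponentials as they do, and then use a test function in place of reflections.

\begin{proposition}\label{prop:1D}
Let $\widehat S$ be an $\ell$-periodic profile with widths $h_1,\dots,h_N$.
\begin{itemize}
\item[(i)] For each $L>0$ there is $\tau_1=\tau_1(d,p,L)>0$ such that, if $\ell\leq L$, $\tau<\tau_1$ and some width is smaller than $\eps$, then $\Fone_\tau(\widehat S)>0$.
\item[(ii)] There are $a,b>0$, depending only on $d$ and $p$, such that if all widths are at least $\eps$, then
\begin{equation}\label{eq:chess}
\Fone_\tau(\widehat S)\geq\frac1\ell\sum_{j=1}^N\bigl(b\,h_j^{-\beta}-a\bigr),
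\end{equation}
with equality when the widths are all equal.
\end{itemize}
In particular, the model kernel satisfies \textup{(K2)}.
\end{proposition}

\begin{proof}
As in \eqref{eq:energy}, and with $a=\int_{\R^d\setminus B_1}|\zeta_1||\zeta|^{-p}\dd\zeta$,
\begin{equation}\label{eq:energy1D}
\ell\Fone_\tau(\widehat S)=\int_{B_1}\D_{\widehat S}(\zeta_1)K_\tau\dd\zeta-\int_{\R^d\setminus B_1}g_{\widehat S}(\zeta_1)K_\tau\dd\zeta=\int_{\R^d}\D_{\widehat S}(\zeta_1)K_\tau\dd\zeta-aN.
\end{equation}

(i) By \eqref{eq:Dstripes} and $g_{\widehat S}\leq L$, the middle expression is at least
\[
\int_{B_1}(|\zeta_1|-\eps)_+K_\tau\dd\zeta-L\int_{\R^d\setminus B_1}|\zeta|^{-p}\dd\zeta .
\]
As $\tau\to0$, the first integral increases to $\int_{B_1}|\zeta_1||\zeta|^{-p}\dd\zeta=+\infty$.

(ii) Now $\D_{\widehat S}(\zeta_1)=0$ on $B_\eps$, so we may replace $K_\tau$ by $|\zeta|^{-p}$ in \eqref{eq:energy1D}. Let $G_\lambda(t)=\frac\lambda2e^{-\lambda|t|}$. By scaling, $\int_{\R^{d-1}}(t^2+|y|^2)^{-p/2}\dd y$ and $\int_0^\infty\lambda^\beta G_\lambda(t)\dd\lambda$ are both positive multiples of $|t|^{-\beta-2}$. Hence, for some $c=c(d,p)>0$,
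\begin{equation}\label{eq:laplace}
\ell\Fone_\tau(\widehat S)=c\int_0^\infty\lambda^\beta\int_\R\D_{\widehat S}\,G_\lambda\dd t\dd\lambda-aN.
\end{equation}
Let $u=2\chi_{\widehat S}-1$ and $v=G_\lambda*u$. Since $2g_{\widehat S}(t)=\ell-\int_0^\ell u(s)u(s+t)\dd s$,
\[
\int_\R\D_{\widehat S}\,G_\lambda\dd t=\frac N\lambda-\frac\ell2+\frac12\int_0^\ell uv\dd s.
\]
The function $v$ is the periodic solution of $v-\lambda^{-2}v''=u$. So for all $\psi\in H^1(\R/\ell\Z)$
\[
\int_0^\ell uv\dd s\geq\int_0^\ell\bigl(2u\psi-\psi^2-\lambda^{-2}(\psi')^2\bigr)\dd s,
\]
with equality for $\psi=v$. We choose the function which solves the same equation between consecutive jumps and vanishes at the jumps:
\[
\psi(s)=u(s)\Biggl(1-\frac{\cosh\bigl(\lambda(s-t_j-h_j/2)\bigr)}{\cosh(\lambda h_j/2)}\Biggr),\qquad t_j<s<t_{j+1}.
\]
The right-hand side then equals $\int_0^\ell u\psi\dd s=\ell-\frac2\lambda\sum_j\tanh(\lambda h_j/2)$, and thus
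\[
\int_\R\D_{\widehat S}\,G_\lambda\dd t\geq\frac1\lambda\sum_{j=1}^N\bigl(1-\tanh(\lambda h_j/2)\bigr).
\]
If the widths are equal, then $\psi$ is $C^1$, so $\psi=v$ and equality holds. Inserting this in \eqref{eq:laplace} proves (ii), with $b=c\int_0^\infty\lambda^{\beta-1}(1-\tanh(\lambda/2))\dd\lambda$.

To check (K2), note that a minimizer has energy at most $\Fone_\tau(\emptyset)=0$. By (i), its widths are at least $\eps$ when $\tau$ is small. If they were not all equal, then by (ii) and the strict convexity of $h\mapsto h^{-\beta}$ the profile with $N$ widths equal to $\ell/N$ would have smaller energy.
\end{proof}

\section{A rigidity result}\label{sec:rigidity}

Theorem~\ref{thm:compact} is a consequence of the following statement about a single set.

\begin{theorem}\label{thm:rigidity}
Let $E$ be a periodic set such that
\begin{equation}\label{eq:finite}
\int_{B_1}\frac{\D_E(\zeta)}{|\zeta|^{d+3}}\dd\zeta<+\infty.
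\end{equation}
Then $E$ is a union of stripes.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
By \eqref{eq:energy}, (K1) and $g_{E_n}\leq L^d$, the integrals $\int_{B_1}\D_{E_n}K_{\tau_n}\dd\zeta$ are bounded. On $B_1$ we have $K_{\tau_n}\geq2^{-p}/C_0$, and
\[
\int_{B_1}\D_{E_n}\dd\zeta\geq\per(E_n)\int_{B_1}|\zeta_1|\dd\zeta-\omega_dL^d.
\]
So the perimeters are bounded, and a subsequence converges in $L^1(\T)$ to a periodic set $E$. Lower semicontinuity of the defect, (K1) and Fatou's lemma give $\int_{B_1}\D_E|\zeta|^{-p}\dd\zeta<+\infty$. Since $p\geq d+3$, Theorem~\ref{thm:rigidity} applies to $E$.
\end{proof}

Theorem~\ref{thm:rigidity} is trivial for $d=1$. In the rest of this section $d\geq2$ and $E$ satisfies \eqref{eq:finite}. The proof has three steps.
\begin{itemize}
\item[(i)] Along a sequence of scales $r\to0$, the function
\[
\alpha_r(x)=r^{-d}\,|(E\Delta H_x)\cap B_r(x)|
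\]
is $o(r)$ in $L^2(\mu)$. For a smooth set, $\alpha_r/r$ would measure the curvature.
\item[(ii)] The measure $\nu\otimes\nu\,\mu$ is curl-free.
\item[(iii)] The normal is constant up to its sign.
\end{itemize}

\subsection{(i) Distance from the tangent halfspaces}

Estimates close to the two below appear in \cite[Sections 5.1 and 6]{DR24}, and the comparison of two halfspaces is taken from there.

\begin{lemma}\label{lem:alpha}
There is a sequence $r_n\to0$ such that
\begin{equation}\label{eq:alpha}
\int_\T\alpha_{r_n}^2\dd\mu=o(r_n^2).
\end{equation}
Moreover, if $|x-y|<r/2$, then
\begin{equation}\label{eq:wedge}
|\nu(x)-\nu(y)|\lesssim\alpha_r(x)+\alpha_r(y).
\end{equation}
\end{lemma}

\begin{proof}
If $Z\subset B_r$ has measure $\alpha r^d$ and $\nu$ is a unit vector, then at least half of $Z$ lies outside the slab $\{|\zeta\cdot\nu|<\alpha r/(4\omega_{d-1})\}$. Hence $\alpha^2r^{d+1}\lesssim\int_Z|\zeta\cdot\nu|\dd\zeta$. We apply this to $Z=((E\Delta H_x)-x)\cap B_r$. By \eqref{eq:radial} and the divergence theorem,
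\[
r^{d+1}\int_\T\alpha_r^2\dd\mu\lesssim\int_{B_r}\zeta\cdot\nabla\D_E\dd\zeta=r\int_{\partial B_r}\D_E\dd\mathcal H^{d-1}-d\int_{B_r}\D_E\dd\zeta\leq r\int_{\partial B_r}\D_E\dd\mathcal H^{d-1}.
\]
Divide by $r^{d+4}$ and integrate in $r$. By \eqref{eq:finite},
\[
\int_0^1\Bigl(\frac1{r^2}\int_\T\alpha_r^2\dd\mu\Bigr)\frac{\mathrm dr}{r}<+\infty,
\]
which implies \eqref{eq:alpha}.

For \eqref{eq:wedge}, let $\vartheta\geq|\nu(x)-\nu(y)|$ be the angle between the two normals. The wedge $Z=\{\zeta\in B_{r/2}:\zeta\cdot\nu(x)>0>\zeta\cdot\nu(y)\}$ has measure $\vartheta|B_{r/2}|/(2\pi)$. The set $H_x\Delta H_y$ contains $x+Z$ if $x\notin H_y$, and it contains $x-Z$ if $x\in H_y$. Since $B_{r/2}(x)\subset B_r(x)\cap B_r(y)$,
\[
|Z|\leq|(H_x\Delta H_y)\cap B_{r/2}(x)|\leq r^d\bigl(\alpha_r(x)+\alpha_r(y)\bigr).\qedhere
\]
\end{proof}

\subsection{(ii) A curl-free measure}

For $\xi\in\frac{2\pi}L\Z^d$, consider the symmetric matrix
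\[
M(\xi)=\int_\T e^{-i\xi\cdot x}\,\nu(x)\otimes\nu(x)\dd\mu(x).
\]

\begin{lemma}\label{lem:curl}
For $\xi\neq0$, the matrix $M(\xi)$ is a complex multiple of $\xi\otimes\xi$.
\end{lemma}

\begin{proof}
Fix a radial function $\phi\in C_c^\infty(B_1)$ whose integral over the hyperplanes through the origin is $1$. Define a smooth periodic vector field by
\[
X_r(x)=\frac1{r^{d}}\int_E\nabla\phi\Bigl(\frac{x-y}r\Bigr)\dd y,\qquad\text{so that}\qquad r\nabla X_r(x)=\frac1{r^{d}}\int_E\nabla^2\phi\Bigl(\frac{x-y}r\Bigr)\dd y.
\]
Suppose that $E$ is replaced by $H_x$ in these two expressions. The first becomes $\nu(x)$, by the divergence theorem. The second becomes $0$, because $\nabla^2\phi$ is even and has zero integral. Therefore
\[
|X_r(x)-\nu(x)|+r|\nabla X_r(x)|\lesssim\alpha_r(x).
\]
By \eqref{eq:alpha}, $X_{r_n}\to\nu$ and $\nabla X_{r_n}\to0$ in $L^2(\mu)$.

Let $v\perp\xi$. Since $\nu\mu=D\chi_E$, every smooth periodic function $\psi$ satisfies
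\[
\int_\T\bigl[(\nu\cdot v)\,\partial_\xi\psi-(\nu\cdot\xi)\,\partial_v\psi\bigr]\dd\mu=-\int_\T\chi_E\,(\partial_v\partial_\xi\psi-\partial_\xi\partial_v\psi)\dd x=0,
\]
where $\partial_v=v\cdot\nabla$. Take for $\psi$ the components of $e^{-i\xi\cdot x}X_{r_n}(x)$ and let $n\to\infty$. The terms containing $\nabla X_{r_n}$ tend to zero, and we are left with $-i|\xi|^2M(\xi)v=0$. A symmetric matrix which vanishes on $\xi^\perp$ is a multiple of $\xi\otimes\xi$.
\end{proof}

\subsection{(iii) All normals are parallel}

We now use that the $2\times2$ minors of a curl-free matrix field are null Lagrangians, in the Fourier form familiar from compensated compactness \cite{Ta}. Recall that a finite measure on a torus whose Fourier coefficients vanish at all nonzero frequencies is a multiple of the Lebesgue measure.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
We first bound the density of $\mu$. By Lemma~\ref{lem:curl}, $M_{jj}(\xi)=0$ whenever $\xi\neq0$ and $\xi_j=0$. So the image of $\nu_j^2\mu$ under the projection which forgets $x_j$ is a multiple of the Lebesgue measure on $\R^{d-1}/L\Z^{d-1}$. For $r<L/2$ this gives $\int_{B_r(x)}\nu_j^2\dd\mu\leq\omega_{d-1}(r/L)^{d-1}\int_\T\nu_j^2\dd\mu$. Summing over $j$,
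\begin{equation}\label{eq:density}
\mu(B_r(x))\leq\omega_{d-1}(r/L)^{d-1}\per(E)\qquad\text{for all }x\in\T.
\end{equation}

Let $m$ be the image of the nonnegative measure $\bigl[1-(\nu(x)\cdot\nu(y))^2\bigr]\dd\mu(x)\dd\mu(y)$ under the map $(x,y)\mapsto x-y\in\T$. Its Fourier coefficients are
\[
\int_\T e^{-i\xi\cdot z}\dd m(z)=|\tr M(\xi)|^2-\sum_{j,l=1}^d|M_{jl}(\xi)|^2.
\]
By Lemma~\ref{lem:curl} they vanish for $\xi\neq0$. Hence $m$ is $c$ times the Lebesgue measure, for some $c\geq0$. On the other hand, $1-(\nu(x)\cdot\nu(y))^2\leq|\nu(x)-\nu(y)|^2$. So \eqref{eq:wedge}, \eqref{eq:density} and \eqref{eq:alpha} give
\[
c\,|B_{r_n/2}|=m(B_{r_n/2})\lesssim\int_\T\alpha_{r_n}(x)^2\,\mu(B_{r_n/2}(x))\dd\mu(x)=o(r_n^{d+1}).
\]
Thus $c=0$, that is, $\nu(x)=\pm\nu(y)$ for $\mu\otimes\mu$-a.e.\ $(x,y)$. So there is $\theta\in\mathbb S^{d-1}$ such that $\nu=\pm\theta$ $\mu$-a.e. The derivatives of $\chi_E$ along $\theta^\perp$ vanish, and $E$ is a union of stripes.
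\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to show that a set close to a union of stripes is improved by flattening its interfaces.

\begin{proposition}\label{prop:stability}
Let $d\geq2$ and let $S_0$ be a union of stripes with direction $\theta$. There are $\sigma,\tau_0>0$ with the following property. If $\tau<\tau_0$ and $E$ is a periodic set with $|E\Delta S_0|<\sigma$, then there is a union of stripes $S$ with direction $\theta$ such that
\[
\F_\tau(E)\geq\F_\tau(S)+|E\Delta S|^2.
\]
\end{proposition}

We begin with the construction of $S$. Let $\Sigma$ and $t_1,\dots,t_N$ be associated with $S_0$ as in Section~\ref{sec:prel}. Fix $\eta\in(0,1)$ such that all widths of $S_0$ are at least $3\eta$. From now on, $C$ and $c$ denote positive constants depending only on $d,p,L,C_0,S_0$ and $\eta$. In particular, they do not depend on $E$, on $\tau$, or on the two parameters
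\[
0<\rho<\eta/4,\qquad0<\sigma<\rho|\Sigma|/4,
\]
which will be chosen in Lemma~\ref{lem:short}. Let
\[
I_j=(t_j-\rho/2,\,t_j+\rho/2),\qquad U=\bigcup_{j=1}^NI_j\times\Sigma\subset\T.
\]
Given $E$ with $|E\Delta S_0|<\sigma$, we obtain $S$ from $S_0$ by moving each jump $t_j$ to the point $s_j$ for which $S$ and $E$ have the same volume in $I_j\times\Sigma$. Then $|\Sigma|\sum_j|s_j-t_j|<\sigma$. Hence $|s_j-t_j|<\rho/4$, the widths of $S$ are at least $2\eta$, and $|E\Delta S|<2\sigma$.

Let $w=\chi_E-\chi_S$ and $\delta(x)=\dist(x,\partial S)$. On $I_j\times\Sigma$ we have $\delta=|t-s_j|<\rho$, while $\delta\geq\rho/4$ outside $U$. Define
\[
A=\int_U|w|\,\delta\dd x,\qquad R=\int_{\T\setminus U}|w|\dd x,\qquad f_j(y)=\int_{I_j}w(t\theta+y)\dd t.
\]
Up to a sign, $f_j$ plays the role of the displacement of the $j$-th interface. By the choice of $s_j$, it has zero mean on $\Sigma$. If $S_0$ is trivial, everything below holds with $S=S_0$, $U=\emptyset$ and $\delta=+\infty$.

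On a segment $I_j\times\{y\}$, the sets $\{w=1\}$ and $\{w=-1\}$ lie on opposite sides of $s_j$. If $m_+$ and $m_-$ are their lengths, then
\[
\int_{I_j}|w|\,|t-s_j|\dd t\geq\frac{m_+^2+m_-^2}2\geq\max\Bigl\{\frac{(m_+-m_-)^2}2,\ \frac{(m_++m_-)^2}4\Bigr\}.
\]
We integrate in $y$ and sum over $j$. Using also the Cauchy--Schwarz inequality and $R\leq L^d$, we get
\begin{equation}\label{eq:bathtub}
\sum_{j=1}^N\int_\Sigma f_j^2\dd y\leq2A,\qquad|E\Delta S|^2\leq C(A+R).
\end{equation}
Finally, inserting $\chi_E=\chi_S+w$ in \eqref{eq:g} gives
\begin{equation}\label{eq:expand}
g_E(\zeta)-g_S(\zeta)=2\int_\T w(x)\bigl[1-\chi_S(x+\zeta)-\chi_S(x-\zeta)\bigr]\dd x-2q(\zeta),
\end{equation}
where $q(\zeta)=\int_\T w(x)w(x+\zeta)\dd x$.

The first lemma bounds what $E$ can gain from the long range interactions.

\begin{lemma}\label{lem:long}
For all $\tau\in(0,1)$,
\[
L^d\bigl(\F_\tau(E)-\F_\tau(S)\bigr)\geq\int_{B_\eta}\D_EK_\tau\dd\zeta-C(A+R).
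\]
\end{lemma}

\begin{proof}
Define the constant $\kappa$ by $J_\tau=\int_{B_\eta}|\zeta_1|(K_\tau+\kappa)\dd\zeta$. By (K1), $0\leq\kappa\leq C$. Let $W=\kappa$ on $B_\eta$ and $W=-K_\tau$ outside $B_\eta$. As in the proof of \eqref{eq:energy},
\[
L^d\F_\tau(E)=\int_{B_\eta}\D_E\,(K_\tau+\kappa)\dd\zeta+\int_{\R^d}g_EW\dd\zeta,
\]
and the same holds for $S$. Since $\D_E\geq0$, and $\D_S=0$ on $B_\eta$ by \eqref{eq:Dstripes}, it is enough to show that $|\int(g_E-g_S)W\dd\zeta|\leq C(A+R)$. By \eqref{eq:expand},
\[
\int_{\R^d}(g_E-g_S)W\dd\zeta=2\int_\T wV\dd x-2\int_{\R^d}qW\dd\zeta,\qquad V(x)=\int_{\R^d}\bigl(1-2\chi_S(x+\zeta)\bigr)W(\zeta)\dd\zeta.
\]
Since $|W(\zeta)|\leq C(1+|\zeta|)^{-p}$, every periodic function $F$ satisfies
\begin{equation}\label{eq:periodize}
\int_{\R^d}|F||W|\dd\zeta\leq C\|F\|_{L^1(\T)}.
\end{equation}
Hence $|\int qW\dd\zeta|\leq C|E\Delta S|^2\leq C(A+R)$, by \eqref{eq:bathtub}. The function $V$ depends only on $t=x\cdot\theta$. By \eqref{eq:periodize} and \eqref{eq:lip}, it satisfies $|V|\leq C$ and $|V(x)-V(x')|\leq Cg_S(x-x')\leq C|x-x'|$. As $w$ has zero integral on each $I_j\times\Sigma$,
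\[
\Bigl|\int_\T wV\dd x\Bigr|\leq\sum_{j=1}^N\int_{I_j\times\Sigma}|w|\,|V-V(s_j\theta)|\dd x+CR\leq C(A+R).\qedhere
\]
\end{proof}

The second lemma shows that the short range interactions cost much more.

\begin{lemma}\label{lem:short}
For every $\Lambda>0$ one can choose $\rho$, $\sigma$ and $\tau_0>0$, independently of $E$, so that for $\tau<\tau_0$
\[
\int_{B_\eta}\D_EK_\tau\dd\zeta\geq\Lambda(A+R).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Comparison of two translations.} The first term of \eqref{eq:D} is $1$-homogeneous and $\D_E\geq0$. Therefore
\begin{equation}\label{eq:doubling}
\D_E(2\zeta)\geq\D_E(2\zeta)-2\D_E(\zeta)=2g_E(\zeta)-g_E(2\zeta).
\end{equation}
Write $\zeta=t\theta+y$ with $y\in\theta^\perp$. If $|t|<\eta$, the segment from $x-\zeta$ to $x+\zeta$ crosses at most one interface of $S$. So, for a.e.\ $x$, the bracket in \eqref{eq:expand} equals $1-2\chi_S(x)$ if $\delta(x)>|t|$, and it vanishes otherwise. Since $w(1-2\chi_S)=|w|$, this means that
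\[
g_E(\zeta)=\per(S)\,|t|+2\int_{\{\delta>|t|\}}|w|\dd x-2q(\zeta)\qquad\text{for }|t|<\eta.
\]
For $|t|<\rho$, the inequality \eqref{eq:doubling} then becomes
\begin{equation}\label{eq:pointwise}
\D_E(2\zeta)\geq4\int_{\{\delta>|t|\}}|w|\dd x-2\int_{\{\delta>2|t|\}}|w|\dd x-4q(\zeta)+2q(2\zeta).
\end{equation}

\textbf{Step 2: Integration across the stripes.} We integrate \eqref{eq:pointwise} over $t\in(-\rho,\rho)$. The first two terms give
\[
\int_\T|w|\,\bigl(8\min\{\delta,\rho\}-2\min\{\delta,2\rho\}\bigr)\dd x\geq6A+\rho R,
\]
because the weight equals $6\delta$ on $U$ and is at least $4\min\{\delta,\rho\}\geq\rho$ outside $U$.

For the other two terms, write $q=q_U+q'$, where $q_U$ is defined like $q$ with $w\chi_U$ in place of $w$. Then
\begin{equation}\label{eq:error}
\|q'\|_{L^1(\T)}\leq2|E\Delta S|\,R\leq4\sigma R.
\end{equation}
The intervals $I_j$ and their periodic copies have length $\rho$ and are more than $2\rho$ apart. Hence
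\[
\int_{-\rho}^\rho q_U(t\theta+y)\dd t=\int_{-2\rho}^{2\rho}q_U(t\theta+y)\dd t=\gamma(y):=\sum_{j=1}^N\int_\Sigma f_j(z)f_j(z+y)\dd z.
\]
So the contribution of $q_U$ is $-4\gamma(y)+\gamma(2y)$. By Parseval's identity, $\gamma(y)=\sum_\xi c_\xi\cos(\xi\cdot y)$ with $c_\xi\geq0$. Here $\xi$ runs over the \emph{nonzero} frequencies of $\Sigma$, because the $f_j$ have zero mean. Using $3-4\cos s+\cos2s=2(1-\cos s)^2$, we arrive at
\begin{equation}\label{eq:line}
\begin{split}
\int_{-\rho}^\rho\D_E(2\zeta)\dd t\geq{}&3\bigl(2A-\gamma(0)\bigr)+\rho R+2\sum_\xi c_\xi\bigl(1-\cos(\xi\cdot y)\bigr)^2\\
&-\int_{-\rho}^\rho\bigl(4|q'(\zeta)|+2|q'(2\zeta)|\bigr)\dd t.
\end{split}
\end{equation}
Note that $\sum_\xi c_\xi=\gamma(0)\leq2A$, by \eqref{eq:bathtub}.

\textbf{Step 3: Integration along the stripes.} Let $Y=\{y\in\theta^\perp:\rho<|y|<\eta/4\}$ and
\[
\Lambda_\rho=\min\Biggl\{\rho\int_Y\frac{\mathrm dy}{|y|^{d+3}},\ \inf_\xi\int_Y\frac{(1-\cos(\xi\cdot y))^2}{|y|^{d+3}}\dd y\Biggr\}.
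\]
We claim that $\Lambda_\rho\to+\infty$ as $\rho\to0$. The first entry is of order $\rho^{-3}$. For the second, consider the average of $(1-\cos(\xi\cdot y))^2$ over a shell $\{y\in\theta^\perp:r<|y|<2r\}$. It is a positive continuous function of $s=r|\xi|>0$. It is of order $s^4$ as $s\to0$, and it tends to $3/2$ as $s\to\infty$ by the Riemann--Lebesgue lemma. So it is at least $c\min\{1,s^4\}$. The nonzero frequencies of $\Sigma$ are bounded away from $0$, and therefore the average is at least $cr^4$ for $r\leq1$. Thus each dyadic shell contained in $Y$ contributes at least $c\,r^4r^{d-1}r^{-d-3}=c$, uniformly in $\xi$. The number of these shells tends to infinity as $\rho\to0$, and the claim follows.

Set $\tau_0=\rho^{p-d-1}$, so that $\eps<\rho$ for $\tau<\tau_0$. For $y\in Y$ and $|t|<\rho$ we then have $|2\zeta|+\eps\leq4|y|<\eta$. Hence $2\zeta\in B_\eta$ and, by (K1) and $p\geq d+3$, also $K_\tau(2\zeta)\geq c|y|^{-d-3}$. We multiply \eqref{eq:line} by $|y|^{-d-3}$, integrate over $Y$, and bound the last term by \eqref{eq:error}:
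\[
\begin{split}
C\int_{B_\eta}\D_EK_\tau\dd\zeta&\geq\Lambda_\rho\Bigl[\bigl(2A-\gamma(0)\bigr)+R+\gamma(0)\Bigr]-C\rho^{-d-3}\sigma R\\
&\geq\bigl(\Lambda_\rho-C\rho^{-d-3}\sigma\bigr)(A+R).
\end{split}
\]
It remains to choose first $\rho$ and then $\sigma$ small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
The two lemmas give $L^d(\F_\tau(E)-\F_\tau(S))\geq(\Lambda-C)(A+R)$, where $C$ does not depend on $\Lambda$. Take $\Lambda$ large and use the second inequality in \eqref{eq:bathtub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there are $\tau_n\to0$ and minimizers $E_n$ of $\F_{\tau_n}$ which are not of the form \eqref{eq:Sk}. We have $\F_{\tau_n}(E_n)\leq\F_{\tau_n}(\emptyset)=0$. By Theorem~\ref{thm:compact}, we may assume that $E_n$ converges in $L^1(\T)$ to a union of stripes $S_0$. Let $\theta$ and $\ell$ be associated with $S_0$ as in Section~\ref{sec:prel}.

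For large $n$, Proposition~\ref{prop:stability} and minimality show that $E_n$ is itself a union of stripes with direction $\theta$. (If $d=1$, this is automatic.) Every $\ell$-periodic profile defines a periodic competitor with direction $\theta$. So the profile of $E_n$ minimizes $\Fone_{\tau_n}$ among $\ell$-periodic profiles. By (K2), for large $n$ it is trivial or has $N$ widths equal to $\ell/N$, with $N$ even. In the first case $E_n$ has the form \eqref{eq:Sk} with $k=0$. In the second case it has this form with $k=\frac N2L\theta/\ell$, which belongs to $\Z^d$ by \eqref{eq:rational}. This is a contradiction.

If $L\geq2$, the set $S_{e_1,0}$ has widths $L/2\geq1$, so its defect vanishes on $B_1$. By \eqref{eq:energy} its energy is negative, and the trivial sets are not minimizers.
\end{proof}

\begin{remark}\label{rmk:k}
Let $K_\tau$ be the model kernel, and let $\mathcal E(s)=bs^{p-d}-as$ with $a,b$ as in Proposition~\ref{prop:1D}. By that proposition, for $\tau<\tau_1$ the energy of $S_{k,\varphi}$ equals $\mathcal E(2|k|/L)$ if $2|k|\eps\leq L$, and it is positive otherwise. Hence, for small $\tau$, the minimizers of $\F_\tau$ are exactly the sets $S_{k,\varphi}$ for which $k$ minimizes $\mathcal E(2|k|/L)$ over $\Z^d$. In particular, they do not depend on $\tau$.

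The function $\mathcal E$ has a unique minimum point $1/h^*>0$ on $[0,+\infty)$. If $L=2nh^*$ with $n\in\N$, then $|k|=n$. If $d\geq2$ and $L=2\sqrt2\,h^*$, then $|k|=\sqrt2$, so all minimizers are oblique. If $b(2/L)^{p-d-1}>a$, then $k=0$. So neither the oblique stripes nor the trivial sets can be omitted from Theorem~\ref{thm:main}.
\end{remark}

\end{document}
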